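# Third unramified cohomology of universal torsors on rational surfaces: a proof by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a universal torsor over a smooth projective geometrically rational surface $X$ in characteristic zero. Y. Cao showed that the third unramified cohomology group of $\mathcal T$ is finite modulo constants, and is controlled by the symmetric square of the geometric Picard group of $X$. We give a short proof, based on the localization sequence for the coordinate hyperplanes in a sum of line bundles. We also shorten the applications to generalized Châtelet surfaces and to del Pezzo surfaces. An example shows that the accompanying finiteness statement for $\mathrm{CH}^2(\mathcal T)$ needs a hypothesis, such as $\mathcal T(k)\ne\emptyset$.

## 1. Introduction

Let $k$ be a field of characteristic $0$ and $V$ a smooth integral $k$-variety. The *unramified cohomology* $H^n_{\rm nr}(V,\mathbb Q/\mathbb Z(j))$ consists of the classes in $H^n(k(V),\mathbb Q/\mathbb Z(j))$ with zero residue at every point of codimension one. Put
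$$\overline H^3_{\rm nr}(V)=\operatorname{Coker}\big[H^3(k,\mathbb Q/\mathbb Z(2))\to H^3_{\rm nr}(V,\mathbb Q/\mathbb Z(2))\big].$$
For smooth projective varieties, unramified cohomology is a stable birational invariant [CT95, §4.1].

Let $X$ be a smooth projective geometrically rational $k$-surface with geometric Picard group $P$. Let $\mathcal T\to X$ be a universal torsor and $\mathcal T^c$ a smooth compactification of $\mathcal T$. Colliot-Thélène and Sansuc asked whether $\mathcal T(k)\neq\emptyset$ forces $\mathcal T$ to be $k$-rational (see [CTS87, §2.8]). Recent preprints show that it does for quartic del Pezzo surfaces [TZ26], but that in general even $\overline H^3_{\rm nr}(\mathcal T^c)$ can be nonzero [STZ26].

We reprove the following results of Cao [Cao18] on the groups $\overline H^3_{\rm nr}(\mathcal T^c)\subset\overline H^3_{\rm nr}(\mathcal T)$.

- **(a)** The group $\overline H^3_{\rm nr}(\mathcal T)$ is finite (Theorem 4.3).
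- **(b)** It vanishes when $X(k)\ne\emptyset$ and $H^1(k,\operatorname{Sym}^2P)=0$ (Theorem 4.3).
- **(c)** For a generalized Châtelet surface with a $k$-point, $\overline H^3_{\rm nr}(\mathcal T^c)=0$ (Theorem 5.1).
- **(d)** For $X$ birational to a del Pezzo surface of degree $\ge2$ or to a conic bundle over a conic, $\overline H^3_{\rm nr}(\mathcal T^c)$ is $2$-primary (Theorem 6.2).

The main theorem, [Cao18, Théorème 4.7], contains (a), (b) and two exact sequences. Its difficulty lies in determining the Galois module $H^1(\overline{\mathcal T},\mathcal K_2)$. Following Merkurjev [Me16], Cao computes the cohomology sheaves of a relative motivic complex on $X$, and identifies a connecting map by means of products in the derived category. He also uses a toric compactification and the Brauer groups of its boundary strata.

We replace these steps by the following observation. Take a finite Galois-stable set of generators of $P$, and form the sum of the corresponding line bundles. The union of its coordinate hyperplanes has $\mathrm{CH}^1$ equal to $\operatorname{Sym}^2P$, by generators and relations. Its complement is the product of $\overline{\mathcal T}$ with a torus. One localization sequence then gives the answer, together with its Galois action (Theorem 3.2). Section 3 uses only localization, homotopy invariance and the Kummer sequence.

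For split tori there are related computations by filtrations and spectral sequences [EKLV98, §3], [HK06], and Krishna [Kr09] obtains such a spectral sequence from coordinate hyperplanes. The analogous description of $H^1(G,\mathcal K_2)$ for a simply connected group $G$ is in [GMS03, Part II, §6]. Our Galois descent step is the standard one of [Ka96] and [CT15, §2.2], which Cao also uses. The idea of removing a rational point to obtain (b) is Cao's.

One clause of the theorem needs a correction. As printed, [Cao18, Théorème 4.7(1)] asserts that $\mathrm{CH}^2(\mathcal T)$ is always finite. We give a necessary and sufficient condition for this. It holds when $\mathcal T(k)\ne\emptyset$, the setting of Cao's abstract, but Proposition 4.4 shows that it can fail otherwise. Every other assertion of the theorem is proved under its original hypotheses.

### Conventions and notation

We write $\Gamma=\operatorname{Gal}(\bar k/k)$ and $\overline V=V\times_k\bar k$. Cohomology is étale, except for the Zariski groups $H^i(V,\mathcal K_j)$. For a lattice $P$, the group $\operatorname{Sym}^2P$ is the quotient of $P\otimes P$ by the elements $x\otimes y-y\otimes x$, and $x\cdot y$ is the class of $x\otimes y$. Intersection numbers are written $(x,y)$. Recall that $H^1$ vanishes on permutation lattices.

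## 2. Background

### 2.1. Motivic cohomology

Let $\mathbb Z(2)$ be Lichtenbaum's complex of étale sheaves [Li87], which is concentrated in degrees $1$ and $2$. Abbreviate $\mathbb H^i(V)=\mathbb H^i(V,\mathbb Z(2))$, and let $\overline{\mathbb H}^4(V)$ be the cokernel of $\mathbb H^4(k)\to\mathbb H^4(V)$.

**Theorem 2.1** (Lichtenbaum, Kahn; see [Ka96, Theorem 1.1] and [CT15, §1]). *Let $\pi:V\to\operatorname{Spec}k$ be smooth and geometrically integral. Functorially in $V$, there are exact triangles $\mathbb Z(2)\xrightarrow{m}\mathbb Z(2)\to\mu_m^{\otimes2}$, an isomorphism $\mathbb H^3(V)\cong H^1(V,\mathcal K_2)$, and an exact sequence*
$$0\to\mathrm{CH}^2(V)\to\mathbb H^4(V)\to H^3_{\rm nr}(V,\mathbb Q/\mathbb Z(2))\to0.\tag{2.1}$$
*The Galois module $R^q\pi_*\mathbb Z(2)$ is $\mathbb H^q(\overline V)$.*

In particular $\mathbb H^4(k)=H^3(k,\mathbb Q/\mathbb Z(2))$.

### 2.2. Gersten complexes

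For a field $F$, let $M_n(F)$ be either the Milnor group $K_n(F)$ or $H^n(F)=H^n(F,\mathbb Q/\mathbb Z(n-1))$. For an equidimensional variety $V$, let $A^p(V,M_n)$ be the cohomology of the Gersten complex, whose term of degree $p$ is $\bigoplus_{x\in V^{(p)}}M_{n-p}(k(x))$. Thus $A^p(V,K_p)=\mathrm{CH}^p(V)$.

If $V$ is smooth, then $A^p(V,K_n)=H^p(V,\mathcal K_n)$ for $n\le2$. Moreover $A^0(V,H^n)=H^n_{\rm nr}(V,\mathbb Q/\mathbb Z(n-1))$, which we shorten to $H^n_{\rm nr}(V)$. It equals $H^1(V,\mathbb Q/\mathbb Z)$ for $n=1$ and $\operatorname{Br}V$ for $n=2$ [CT95, §4.2].

We use two basic properties [Ro96, §5 and Proposition 8.6]. First, a closed subset $Z\subset V$ of pure codimension $c$ gives a long exact *localization sequence*
$$A^{p-c}(Z,M_{n-c})\to A^p(V,M_n)\to A^p(V\setminus Z,M_n)\to A^{p-c+1}(Z,M_{n-c})\to\cdots\tag{2.2}$$
Second, pull-back to a vector bundle is an isomorphism.

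Let $L$ be a line bundle on a smooth integral $V$, and $L^\times$ the complement of its zero section. The two properties give a long exact sequence
$$\cdots\to A^p(V,M_n)\to A^p(L^\times,M_n)\to A^p(V,M_{n-1})\to A^{p+1}(V,M_n)\to\cdots,\tag{2.3}$$
in which $\mathbb Z=A^0(V,K_0)\to\operatorname{Pic}V$ sends $1$ to $[L]$.

### 2.3. Universal torsors

Let $V$ be smooth and geometrically integral, with $\bar k[V]^\times=\bar k^\times$ and with $P=\operatorname{Pic}\overline V$ a lattice. Given a torsor $Y\to V$ under a torus $T$, each character $\chi$ of $\overline T$ defines a line bundle $L_\chi=\overline Y\times^{\overline T}\mathbb A^1$ on $\overline V$. The torsor is *universal* if $\chi\mapsto[L_\chi]$ is an isomorphism onto $P$. We then identify the character group with $P$.

The next two facts are not used in the proof of the main theorem.

**Proposition 2.2.** *Let $X$ and $X'$ be smooth projective geometrically rational $k$-surfaces.*

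1. [CTS87, Proposition 2.9.2] *If $X$ and $X'$ are $k$-birational, every universal torsor over $X$ is stably $k$-birational to one over $X'$.*
2. [CTS87, §2.2], [Sk01, §2.3] *If $X$ has a dense open subset $U$ such that $\operatorname{Pic}\overline U=0$ and $\bar k^\times$ has a $\Gamma$-stable complement in $\bar k[U]^\times$, then $X$ has a universal torsor.*

## 3. $\mathcal K$-cohomology of a universal torsor

In this section $Y\to V$ is a universal torsor as in §2.3.

**Lemma 3.1.** *We have $\operatorname{Pic}\overline Y=0$. If $H^n_{\rm nr}(\overline V)=0$ for all $n\ge1$, then the same holds for $\overline Y$, and $H^1(\overline Y,\mu_m)=H^2(\overline Y,\mu_m)=0$ for all $m\geq1$.*

*Proof.* Choose a basis $\chi_1,\dots,\chi_r$ of $P$. Let $Y_i$ be the fibre product of $L_{\chi_1}^\times,\dots,L^\times_{\chi_i}$ over $\overline V$, so that $Y_0=\overline V$ and $Y_r=\overline Y$. By (2.3), the sequence
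$$0\to\bar k[Y_{i-1}]^\times\to\bar k[Y_i]^\times\to\mathbb Z\xrightarrow{\chi_i}\operatorname{Pic}Y_{i-1}\to\operatorname{Pic}Y_i\to0$$
is exact. By induction, $\bar k[Y_i]^\times=\bar k^\times$ and $\operatorname{Pic}Y_i=P/\langle\chi_1,\dots,\chi_i\rangle$. This group is torsion-free, so the Kummer sequence gives $H^1(Y_i,\mu_m)=0$. Hence $H^1_{\rm nr}(Y_i)=0$.

For $n\ge2$, (2.3) gives an exact sequence
$$H^n_{\rm nr}(Y_{i-1})\to H^n_{\rm nr}(Y_i)\to H^{n-1}_{\rm nr}(Y_{i-1}).$$
So the vanishing of $H^n_{\rm nr}$ for all $n\ge1$ passes from $Y_{i-1}$ to $Y_i$. In particular $\operatorname{Br}\overline Y=0$. Since $\operatorname{Pic}\overline Y=0$, it follows that $H^2(\overline Y,\mu_m)=0$. ∎

**Theorem 3.2.** *There is an exact sequence of $\Gamma$-modules*
$$H^1(\overline V,\mathcal K_2)\to H^1(\overline Y,\mathcal K_2)\to\operatorname{Sym}^2P\xrightarrow{\cup}\mathrm{CH}^2(\overline V)\to\mathrm{CH}^2(\overline Y)\to0,$$
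*where $\cup$ is the intersection product and the maps from $\overline V$ to $\overline Y$ are pull-backs.*

*Proof.* Choose a finite $\Gamma$-stable set $I$ of generators of $P$. The surjection $\rho:\mathbb Z[I]\to P$, $e_\chi\mapsto\chi$, is dual to an embedding $\overline T\subset\mathbb G_m^I$. Put
$$E=\overline Y\times^{\overline T}\mathbb A^I=\bigoplus_{\chi\in I}L_\chi,\qquad W=\overline Y\times^{\overline T}\mathbb G_m^I,\qquad Z=E\setminus W.$$
Then $Z$ is the union of the subbundles $Z_\chi$ on which the $\chi$-coordinate vanishes. Let $\Gamma$ act semilinearly on $\mathbb A^I$ by permuting the coordinates. It then acts on $E$, $W$ and $Z$, and the map $j:\overline Y\to W$, $y\mapsto(y,1)$, is equivariant. We identify the terms of the equivariant localization sequence
$$H^1(E,\mathcal K_2)\to H^1(W,\mathcal K_2)\to\mathrm{CH}^1(Z)\to\mathrm{CH}^2(E)\to\mathrm{CH}^2(W)\to0.$$

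*The groups of $E$* are those of $\overline V$, by homotopy invariance.

*The groups of $W$.* As a map of abelian groups, $\rho$ splits. Hence $W\cong\overline Y\times\mathbb G_m^s$ for some $s$, with $j$ the unit section. Apply (2.3) to the trivial line bundle on a smooth variety $S$ with $\operatorname{Pic}S=0$. It shows that pull-back to $S\times\mathbb G_m$ is onto on $\operatorname{Pic}$, $H^1(-,\mathcal K_2)$ and $\mathrm{CH}^2$. It is injective because there is a section. Since $\operatorname{Pic}\overline Y=0$, induction on $s$ shows that $j^*$ is an isomorphism on these groups. This isomorphism is equivariant, although the splitting need not be.

*The group $\mathrm{CH}^1(Z)$.* The intersections $Z_\chi\cap Z_\psi$, for $\chi\ne\psi$, are prime divisors of $Z$ lying on exactly two components. Every other prime divisor of $Z$ lies on exactly one. So $\mathrm{CH}^1(Z)$ is obtained from
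$$\bigoplus_{\chi\in I}\operatorname{Pic}Z_\chi=\mathbb Z[I]\otimes P$$
by identifying the two classes of each $Z_\chi\cap Z_\psi$. On $Z_\chi$ this divisor is cut out by the $\psi$-coordinate, so its class is $\psi$. The relations are therefore $e_\chi\otimes\psi=e_\psi\otimes\chi$. By bilinearity they amount to
$$e\otimes\rho(e')=e'\otimes\rho(e)\qquad(e,e'\in\mathbb Z[I]).$$
Taking $e\in\operatorname{Ker}\rho$ shows that they kill $\operatorname{Ker}\rho\otimes P$. On the quotient $P\otimes P$ they are the symmetry relations. Thus $e_\chi\otimes\psi\mapsto\chi\cdot\psi$ defines an isomorphism $\mathrm{CH}^1(Z)\cong\operatorname{Sym}^2P$. It is equivariant because $\gamma Z_\chi=Z_{\gamma\chi}$.

Finally, $Z_\chi$ has class $\chi$ in $\operatorname{Pic}E=P$. By the projection formula, the image of $e_\chi\otimes\psi$ in $\mathrm{CH}^2(E)$ is $\chi\cup\psi$. ∎

## 4. Motivic cohomology of universal torsors over a geometrically rational surface

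Let $X$ be a smooth projective geometrically rational $k$-surface, $P=\operatorname{Pic}\overline X$, and $\mathcal T\to X$ a universal torsor. The degree identifies $\mathrm{CH}^2(\overline X)$ with $\mathbb Z$. The map $\cup:\operatorname{Sym}^2P\to\mathbb Z$ is onto, since the intersection form is unimodular.

The first lemma is well known ([Bl81], [Pi11, Proposition 2.6]). We include its short proof.

**Lemma 4.1.** *Let $V$ be a smooth projective rational surface over $\bar k$, or the complement of one point in such a surface. Then the product map $\operatorname{Pic}V\otimes\bar k^\times\to H^1(V,\mathcal K_2)$ is onto.*

*Proof.* Write $c(V)$ for the cokernel. Let $S$ be a smooth projective surface, and let $Z\subset S$ be a point or a curve isomorphic to $\mathbb P^1$. The map $\mathrm{CH}_0(Z)=\mathbb Z\to\mathrm{CH}_0(S)$ is injective. By (2.2), the restriction $H^1(S,\mathcal K_2)\to H^1(S\setminus Z,\mathcal K_2)$ is therefore onto. Its kernel is zero if $Z$ is a point, and is the image of $[Z]\otimes\bar k^\times$ if $Z$ is a curve. As $\operatorname{Pic}S\to\operatorname{Pic}(S\setminus Z)$ is onto, we get $c(S)\cong c(S\setminus Z)$.

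So $c(S)$ is unchanged by removing a point or by blowing one up. Birational maps of smooth projective surfaces factor into blow-ups and blow-downs, whence $c(V)\cong c(\mathbb P^2)\cong c(\mathbb A^2)=0$. ∎

**Proposition 4.2.** *Let $V$ be $X$, or $X\setminus\{x\}$ with $x\in X(k)$. Put $Y=\mathcal T\times_XV$ and $Q_V=H^1(\overline Y,\mathcal K_2)$. There are exact sequences*
$$0\to Q_V\to\operatorname{Sym}^2P\xrightarrow{\cup}\mathrm{CH}^2(\overline V)\to0,\tag{4.1}$$
$$Q_V^\Gamma\to\mathbb H^4(k)\to\mathbb H^4(Y)\to H^1(k,Q_V)\to\mathbb H^5(k)\to\mathbb H^5(Y).\tag{4.2}$$

*Proof.* The varieties $\overline V$ and $\overline X$ have the same units, Picard group and unramified cohomology. So $Y\to V$ is universal. Since $\overline X$ is rational, all the conclusions of Lemma 3.1 hold.

By Lemma 4.1 and $\operatorname{Pic}\overline Y=0$, the first map of Theorem 3.2 is zero. Since $\cup$ is onto, we obtain (4.1) and $\mathrm{CH}^2(\overline Y)=0$. As $H^3_{\rm nr}(\overline Y)=0$, sequence (2.1) gives $\mathbb H^4(\overline Y)=0$.

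Let $\pi:Y\to\operatorname{Spec}k$ be the structure map, and let $C$ be the cone of $\mathbb Z(2)\to R\pi_*\mathbb Z(2)$. This complex of $\Gamma$-modules has $H^3(C)=Q_V$ and $H^4(C)=0$. The complex $C\otimes^L\mathbb Z/m$ is the cone of $\mu_m^{\otimes2}\to R\pi_*\mu_m^{\otimes2}$, so by Lemma 3.1 it is acyclic in degrees $\le2$ for every $m$.

Hence $H^q(C)$ is uniquely divisible for $q\le2$, and has no higher Galois cohomology. The hypercohomology spectral sequence now gives $\mathbb H^3(k,C)=Q_V^\Gamma$ and $\mathbb H^4(k,C)=H^1(k,Q_V)$. Sequence (4.2) is the long exact sequence of the cone. ∎

**Theorem 4.3** (cf. [Cao18, Théorème 4.7]). *Let $X$ be a smooth projective geometrically rational $k$-surface and $\mathcal T\to X$ a universal torsor. Put $P=\operatorname{Pic}\overline X$ and $Q=H^1(\overline{\mathcal T},\mathcal K_2)$.*

1. *The groups $\overline{\mathbb H}^4(\mathcal T)$ and $\overline H^3_{\rm nr}(\mathcal T)$ are finite. The group $\mathrm{CH}^2(\mathcal T)$ is finite if and only if*
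$$N=\operatorname{Ker}\big[H^3(k,\mathbb Q/\mathbb Z(2))\to H^3(k(\mathcal T),\mathbb Q/\mathbb Z(2))\big]$$
*is finite. In particular it is finite if $\mathcal T(k)\neq\emptyset$.*

2. *There are exact sequences*
$$0\to\overline{\mathbb H}^4(\mathcal T)\to H^1(k,Q)\to\operatorname{Ker}\big[\mathbb H^5(k)\to\mathbb H^5(\mathcal T)\big]\to0,$$
$$(\operatorname{Sym}^2P)^\Gamma\xrightarrow{\cup}\mathbb Z\to H^1(k,Q)\to H^1(k,\operatorname{Sym}^2P)\to0.$$

3. *If $X(k)\ne\emptyset$ and $H^1(k,\operatorname{Sym}^2P)=0$, then $\overline H^3_{\rm nr}(\mathcal T)=0$.*

*Proof.* For (2), take $V=X$. The first sequence is (4.2). The second is the cohomology sequence of (4.1), since $H^1(k,\mathbb Z)=0$.

For (1), note that $Q$ is a lattice by (4.1). So $H^1(k,Q)$ is finite, and hence so is $\overline{\mathbb H}^4(\mathcal T)$. Sequences (2.1) and (4.2) give an exact sequence
$$Q^\Gamma\to N\to\mathrm{CH}^2(\mathcal T)\to\overline{\mathbb H}^4(\mathcal T)\to\overline H^3_{\rm nr}(\mathcal T)\to0.$$
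The image of the finitely generated group $Q^\Gamma$ in the torsion group $N$ is finite. If $\mathcal T$ has a $k$-point, evaluating unramified classes at that point shows that $N=0$. This proves (1).

For (3), take $V=X\setminus\{x\}$ with $x\in X(k)$. Then $\mathrm{CH}^2(\overline V)=0$, so $Q_V=\operatorname{Sym}^2P$ by (4.1). By (4.2) we get $\overline{\mathbb H}^4(Y)=0$, and hence $\overline H^3_{\rm nr}(Y)=0$. This last group equals $\overline H^3_{\rm nr}(\mathcal T)$, because $\mathcal T\setminus Y$ has codimension two. ∎

This completes the proof of the main theorem. We next show that the condition on $N$ cannot be omitted. The example rests on the fact that the function field of a genus one curve can split infinitely many Brauer classes (cf. [CK12]).

**Proposition 4.4.** *Let $a,s,u_1,u_2,\dots$ be indeterminates, and put*
$$v_i=\sqrt{u_i^4-1},\qquad k_0=\mathbb C(u_1,v_1,u_2,v_2,\dots),\qquad k=k_0(a,s),\qquad f=s(t^4-s^2).$$
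*Let $X$ be a smooth projective compactification of the $k$-surface $U:\ y^2-az^2=f(t)\neq0$. Then $X$ has a universal torsor, and $\mathrm{CH}^2(\mathcal T)$ is infinite for every such torsor $\mathcal T$.*

*Proof.* The functions $y+\sqrt a\,z$ and $t$ identify $\overline U$ with $\mathbb G_m\times\{f\ne0\}$. So $\overline X$ is rational and $\operatorname{Pic}\overline U=0$. For a root $\theta$ of $f$, put $\ell_\theta=t-\theta$ if $\theta^2=s$, and $\ell_\theta=\theta(t-\theta)$ if $\theta^2=-s$. The group $\Gamma$ permutes the $\ell_\theta$, and
$$\prod_\theta\ell_\theta=f=(y+\sqrt a\,z)(y-\sqrt a\,z).$$
Hence $y+\sqrt a\,z$ and the $\ell_\theta$ generate a $\Gamma$-stable complement of $\bar k^\times$ in $\bar k[U]^\times$. By Proposition 2.2(2), universal torsors exist.

Put $c_i=u_i^2-1$ and $g_i=c_i(t^2-su_i^2)$. On $\mathbb A^1_k$, the quaternion class $(f,g_i)$ can ramify only at the points $t^2=s$, $t^2=-s$ and $t^2=su_i^2$. Each has residue field $k(\sqrt s)$. The residues are the classes of $-sc_i^2$, $-sv_i^2$ and $s^3v_i^2$ respectively, and all three are squares in $k(\sqrt s)$. So $(f,g_i)$ lies in $\operatorname{Br}\mathbb A^1_k=\operatorname{Br}k$. Passing to $k((1/t))$ shows that it equals $(s,c_i)$.

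Since $(a,f)=0$ over $k(X)$, the symbol $(a,s,c_i)=(a,f,g_i)$ vanishes over $k(X)\subset k(\mathcal T)$. It therefore defines an element $\xi_i\in N$.

Taking residues at $a=0$ and then at $s=0$ sends $\xi_i$ to the character of $k_0(\sqrt{c_i})/k_0$ in $H^1(k_0,\mathbb Q/\mathbb Z)$. These characters are distinct. Otherwise, by Kummer theory, some $c_ic_j$ with $i\ne j$ would be a square in $\mathbb C(u_1,u_2,\dots)$ times a product of polynomials $u_l^4-1$. In such an expression $u_i-1$ and $u_i-\sqrt{-1}$ have exponents of the same parity, whereas in $c_ic_j$ they do not. So $N$ is infinite, and Theorem 4.3(1) applies. ∎

## 5. Generalized Châtelet surfaces

A conic bundle over $\mathbb P^1_k$ with a section over $k(\sqrt a)$ is birational to a surface $y^2-az^2=f(t)$ with $f$ separable.

**Theorem 5.1** ([Cao18, Théorème 5.1]). *Let $X$ be a smooth projective surface birational to $y^2-az^2=f(t)$, where $a\in k^\times$ and $f\in k[t]$ is separable. If $X(k)\ne\emptyset$, then $\overline H^3_{\rm nr}(\mathcal T^c)=0$ for every universal torsor $\mathcal T\to X$.*

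*Proof.* After a change of coordinate on $\mathbb P^1$, the degree of $f$ is even. By Proposition 2.2(1) and the Lang–Nishimura lemma, we may replace $X$ by the model in Proposition 5.2. The result then follows from Theorem 4.3(3). ∎

**Proposition 5.2.** *Let $\deg f=2n$, and let $X\to\mathbb P^1_k$ be the standard conic bundle $y^2-az^2=f(t)u^2$, with smooth fibre at infinity. Then $H^1(k,\operatorname{Sym}^2P)=0$.*

*Proof.* Let $J$ be the set of roots of $f$, and $F$ the class of a fibre. For $j\in J$, let $D_j$ be the line $t=j$, $y=\sqrt a\,z$. Let $G_\pm$ be the sections $u=0$, $y=\pm\sqrt a\,z$. The classes $F$, $G_+$ and $D_j$ form a basis of $P$, and the divisor of $(y-\sqrt a\,z)/u$ gives
$$\sum_jD_j+G_+-G_-=nF$$
(see [CTCS80, proof of Proposition 5.1]).

The group $\Gamma'=\operatorname{Gal}(\bar k/k(\sqrt a))$ permutes this basis. If $\Gamma'=\Gamma$, then $\operatorname{Sym}^2P$ is a permutation lattice and we are done. Otherwise fix $\sigma\in\Gamma\setminus\Gamma'$. It exchanges $G_+$ and $G_-$, and $\sigma D_j=F-D_{\sigma j}$. Consider the exact sequence
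$$0\to P\xrightarrow{F\cdot}\operatorname{Sym}^2P\to\operatorname{Sym}^2(P/\mathbb ZF)\to0.$$

*The last term is a permutation lattice.* The $2n+2$ elements $D_j,G_+,-G_-$ generate $P/\mathbb ZF$ and have sum zero there. Each element of $\Gamma$ permutes them up to one common sign, so it permutes their $\binom{2n+2}2$ pairwise products. The square of each generator is minus the sum of its products with the others. So the pairwise products generate $\operatorname{Sym}^2(P/\mathbb ZF)$, and by counting ranks they form a basis.

*The map $H^1(k,P)\to H^1(k,\operatorname{Sym}^2P)$ is zero.* We have $H^1(k,P)=H^1(\Gamma/\Gamma',P^{\Gamma'})$, so each class is represented by some $v\in P^{\Gamma'}$ with $\sigma v=-v$. Then $(v,F)=0$, so $v$ does not involve $G_+$. Comparing coefficients gives
$$v=D-\tfrac m2F,\qquad D=\sum_jm_jD_j,\qquad m=\sum_jm_j,$$
where $j\mapsto m_j$ is $\Gamma$-invariant and $m$ is even. The element
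$$w=\tfrac12\Big(D\cdot D-\sum_jm_j\,D_j\cdot D_j\Big)$$
lies in $(\operatorname{Sym}^2P)^{\Gamma'}$. Using $\sigma D=mF-D$, we find
$$\sigma w-w=\tfrac12(m^2-m)\,F\cdot F-(m-1)\,F\cdot D=(1-m)\,F\cdot v.$$
Thus the class of $F\cdot v$ is killed by the odd integer $1-m$. It is also killed by $2$, so it is zero.

The cohomology sequence now gives the result. ∎

## 6. Del Pezzo surfaces

As in [Cao18, §6], we pass to Sylow subgroups and use the squares of the 27 lines on a cubic surface. An incidence identity replaces the $28\times28$ determinant computed there.

**Lemma 6.1.** *If $X$ is a smooth cubic surface and $\Gamma$ is a pro-$3$-group, then $\overline H^3_{\rm nr}(\mathcal T)=0$.*

*Proof.* Let $\Lambda$ be the set of the 27 lines, and put $R=\mathbb Z_{(3)}$. Define equivariant maps
$$R[\Lambda]\xrightarrow{\alpha}\operatorname{Sym}^2P\otimes R\xrightarrow{\beta}R[\Lambda],\qquad\alpha[\ell]=\ell\cdot\ell,\qquad\beta(x\cdot y)=\sum_\ell(x,\ell)(y,\ell)[\ell].$$
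The matrix $B$ of $\beta\alpha$ has entry $1$ for equal or meeting lines, and $0$ for skew lines. Each line meets ten others, two meeting lines are both met by exactly one further line, and two skew lines are both met by five. If $J$ is the all-ones matrix, this says that
$$BJ=11J,\qquad B^2+2B-5J=8\,\mathrm{Id}.$$
Hence $B\,(B+2\,\mathrm{Id}-\tfrac5{11}J)=8\,\mathrm{Id}$, and $B$ is invertible over $R$.

It follows that $\operatorname{Sym}^2P\otimes R\cong R[\Lambda]\oplus\operatorname{Ker}\beta$. The second summand has rank $28-27=1$, so the pro-$3$-group $\Gamma$ acts trivially on it. As all the groups $H^1(k,-)$ are $3$-primary, we get $H^1(k,\operatorname{Sym}^2P)=0$.

If $(e_i)$ and $(e_i^*)$ are dual bases of $P$ for the intersection form, then $\sum e_i\cdot e_i^*$ is $\Gamma$-invariant, and its image under $\cup$ is $7$. By Theorem 4.3(2), the $3$-primary group $H^1(k,Q)$ is killed by $7$, hence zero. So is its subquotient $\overline H^3_{\rm nr}(\mathcal T)$. ∎

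**Theorem 6.2** ([Cao18, Théorème 6.7]). *Suppose that $X$ is $k$-birational to a del Pezzo surface of degree at least $2$, or to a conic bundle over a conic. Then $\overline H^3_{\rm nr}(\mathcal T^c)$ has no $p$-torsion for any odd prime $p$.*

*Proof.* By restriction and corestriction, it suffices to show that $\overline H^3_{\rm nr}(\mathcal T^c)=0$ when $\Gamma$ is a pro-$p$-group. By Proposition 2.2(1), we may change $X$ birationally. In particular the group vanishes if $X$ is $k$-rational, since the universal torsor of $\mathbb P^2$ is $\mathbb A^3\setminus\{0\}$.

Suppose that $X$ is a conic bundle over a conic. A conic with a point over an extension of odd degree has a rational point. So the base is $\mathbb P^1_k$. The generic fibre has a $\bar k(t)$-point by Tsen's theorem, hence a $k(t)$-point. Thus $X$ is $k$-rational.

Suppose that $X$ is a del Pezzo surface of degree $d\ge2$. Contractions raise the degree, so we may assume that $X$ is $k$-minimal. If $d\ge8$, the orthogonal complement of the canonical class has rank at most one, so $\Gamma$ acts trivially on $P$. Then $H^1(k,Q)=0$, and Theorem 4.3(2) concludes.

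For $d\le7$ we use the classical counts [Ma86, §26].

| $d$ | 7 | 6 | 5 | 4 | 3 | 2 |
|---|---|---|---|---|---|---|
| exceptional curves | 3 | 6 | 10 | 16 | 27 | 56 |
| sets of $9-d$ pairwise disjoint exceptional curves | 1 | 2 | 5 | 16 | 72 | 576 |

By minimality, $\Gamma$ fixes no such curve and no such set. So $p$ divides both entries of column $d$, which forces $d=p=5$ or $d=p=3$. In the first case $X$ is $k$-rational, as is every del Pezzo surface of degree $5$ ([SD72], [Ma86, §29]). The second case is Lemma 6.1. ∎
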